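\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Consensus Protocols on Arbitrary Graphs:\\ The Complete Graph Is Asymptotically the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study majority-type consensus protocols, such as \texttt{$k$-maj}, on an arbitrary connected graph with minimum degree $\delta$ and maximum degree $\Delta$. Each vertex independently starts with opinion $X$ with probability $1/2+\eps$, and we ask whether $X$ wins. Earlier high-probability guarantees require density, expansion or a random graph model. We prove that on every graph, whatever its size, $X$ fails to win with probability at most $C_\eta\Delta\exp(-(1-\eta)\eps^2\delta/(2\sigma^2))$, for any $\eta>0$ and all small $\eps$. Here $\sigma$ is an explicit constant of the protocol, and the complete graph attains the exponent. In particular, a bias of order $\sqrt{\ln d/d}$ decides the outcome on all $d$-regular graphs. For \texttt{$k$-maj} on graphs of polynomial minimum degree we also determine the worst case in the critical window $\eps=x/\sqrt\delta$: the minority wins with probability at most $\Phi(-x/\sigma)+o(1)$, which is the limit law of the complete graph. Finally, much smaller biases suffice if the random walk on the graph spreads quickly. The main tool is a criterion that turns an estimate at one time into an estimate at all later times.
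\end{abstract}

\section{Introduction}

In this paper we show that majority protocols, started from independent opinions, elect the initial majority on every network whose degrees are large and not extremely unequal. We assume nothing about expansion, girth or the number of vertices. We also show that, in two precise asymptotic senses, the protocols are least reliable on the complete graph.

A consensus protocol should reach agreement quickly, and it should agree on the right opinion; see the survey \cite{BCN}. On the complete graph both aspects are well understood. Becker and Panagiotou \cite{BP} recently found the limit laws of the runtime and of the winning opinion, and nearly optimal runtime bounds are available even for many opinions \cite{DRSSV}. Far less is known on general graphs. Proofs of correctness usually go through a proof of fast convergence, but clustered graphs have configurations from which consensus takes exponentially long \cite{SSblock}.

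\paragraph{Example: \texttt{$3$-maj}.}
In each round of \texttt{$3$-maj}, every vertex samples three neighbors with replacement and takes over their majority opinion. Suppose that each vertex initially holds $X$ with probability $1/2+\eps$ and $Y$ otherwise. Kang and Rivera \cite{KR} proved that $X$ wins with high probability on every $n$-vertex graph of minimum degree $d=n^{\Omega(1/\ln\ln n)}$, provided that $\eps\ge(\ln d)^{-O(1)}$. Theorem~\ref{thm:main} gives, for every connected $d$-regular graph, any $\eta>0$ and small $\eps$,
\[
\Prob(X\text{ does not win})\le C_\eta\, d\, e^{-(10/9-\eta)\eps^2d}.
\]
The number of vertices does not appear, so $d$ may be a constant. The value $10/9$ is optimal. Thus there is no way to wire a network of degree $d$ that is substantially less reliable than $d$ vertices that all talk to each other.

\subsection{Model \& Results}

Let $G=(V,E)$ be a connected graph with $n\ge 2$ vertices, minimum degree $\delta$ and maximum degree $\Delta$. Loops are allowed and contribute one to the degree. As in \cite{BP}, the complete graph $K_n$ has a loop at every vertex. Let $P$ be the transition matrix of the simple random walk on $G$. The following class contains the update functions of \cite{BP}.

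\begin{definition}
A twice continuously differentiable function $f:[0,1]\to[0,1]$ is of \emph{majority type} if it is convex on $[0,1/2]$, positive on $(0,1]$, and satisfies $f(0)=f'(0)=0$ and $f(1-y)=1-f(y)$. We write
\[
\gamma=f'(1/2)\qquad\text{and}\qquad \sigma^2=\frac{\gamma^2}{4(\gamma^2-1)}.
\]
\end{definition}

These conditions imply $\gamma>1$, $0\le f'\le\gamma$, and $f(y)<y$ for $0<y<1/2$. For $k\ge3$, the protocol \texttt{$k$-maj} (majority of $k$ sampled neighbors, ties broken by a fair coin) has an update function of this type.

Let $Y_t\subseteq V$ be the set of vertices with opinion $Y$ after $t$ rounds. Put $y_t=P\one_{Y_t}$, so that $y_t(v)$ is the fraction of neighbors of $v$ in $Y_t$. The set $Y_0$ contains each vertex independently with probability $1/2-\eps$, where $0<\eps<1/2$. Given the past, $Y_{t+1}$ contains each $v$ independently with probability $f(y_t(v))$. The \emph{dominating opinion} is $D=X$ if eventually $Y_t=\emptyset$, and $D=Y$ if eventually $Y_t=V$. On a bipartite graph the process may also oscillate forever, and we count this as $D\ne X$. We will bound
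\[
p_t=\max_{v\in V}\Prob(v\in Y_t).
\]
This controls the outcome, since (see Section~\ref{sec:prelim})
\begin{equation}\label{eq:absorb}
\Prob(D=Y)\le\limsup_{t\to\infty}p_t\qquad\text{and}\qquad \Prob(D\ne X)\le2\limsup_{t\to\infty}p_t .
\end{equation}
Our first main result holds for all graphs.

\begin{theorem}\label{thm:main}
Let $f$ be of majority type and $0<\eta<1$. There are $C,\eps_0>0$ such that for every graph $G$, every $0<\eps\le\eps_0$ and all $t\ge\log_\gamma(1/\eps)+\eps^2\delta$,
\[
\max\{p_t,\ \Prob(D\ne X)\}\le C\Delta\exp\Big(-(1-\eta)\frac{\eps^2\delta}{2\sigma^2}\Big).
\]
\end{theorem}

Larger $\eps$ are covered by monotonicity. So a fixed bias wins as soon as $\delta$ exceeds a large multiple of $\ln\Delta$. For regular graphs the theorem determines the worst case.

\begin{corollary}\label{cor:worst}
Let $\mathrm{err}(d,\eps)$ be the supremum of $\Prob(D\ne X)$ over all connected $d$-regular graphs, and let $d\to\infty$.
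\begin{enumerate}
\item[(i)] If $\eps$ is fixed, then $\mathrm{err}(d,\eps)=e^{-\Theta(d)}$.
\item[(ii)] If $\eps\ge2\sigma\sqrt{\ln d/d}$, then $\mathrm{err}(d,\eps)\to0$.
\item[(iii)] If $\eps\to0$ and $\eps^2d/\ln d\to\infty$, then both $\mathrm{err}(d,\eps)$ and the value of $\Prob(D\ne X)$ on $K_d$ are $\exp(-(1+o(1))\eps^2d/(2\sigma^2))$.
\end{enumerate}
\end{corollary}

Our second main result concerns the critical window. Theorem~1.2 of \cite{BP} says that on $K_n$, started with $n/2+(z+o(1))\sqrt n$ supporters, $X$ wins with probability tending to $\Prob(\mathcal N(z,1/(4(\gamma^2-1)))\ge0)$. Our random start adds $1/4$ to this variance, which gives $\sigma^2$. Hence $\Prob(D=Y)\to\Phi(-x/\sigma)$ on $K_n$ if $\eps=x/\sqrt n$, where $\Phi$ is the standard normal distribution function. This limit law is extremal among all graphs of polynomial minimum degree, regular or not.

\begin{theorem}\label{thm:gauss}
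Fix $k\ge3$, $A\ge1$ and $x>0$. Consider \texttt{$k$-maj} with $\eps=x/\sqrt\delta$ on any sequence of graphs with $\delta\to\infty$ and $n\le\delta^A$. Then
\[
\Prob(D=Y)\le\Phi(-x/\sigma)+o(1).
\]
The same bound holds for $p_t$ whenever $t-\frac12\log_\gamma\delta\to\infty$.
\end{theorem}

Graphs that do not resemble a clique locally do much better. For $j\ge1$ let
\[
r_j=\max_{v\in V}\sum_{w\in V}P^j(v,w)^2 .
\]
All entries of $P^j$ are at most $1/\delta$, so $1/n\le r_j\le1/\delta$. Let $\tau\ge0$ be the largest integer such that $\gamma^{2j}r_j\le j^{-6}$ for all $1\le j\le\tau$. We call $N=\gamma^{2\tau}$ the \emph{effective size} of $G$. It satisfies $N\le n$ and $N=\Omega(\delta/\ln^6\delta)$ as $\delta\to\infty$.

\begin{theorem}\label{thm:eff}
Let $f$ be of majority type, $0<\eta<1/2$ and $K>0$. There is $\delta_0$ such that if $\delta\ge\delta_0$ and $\eps\ge N^{-1/2+\eta}$, then
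\[
p_t\le\frac\Delta\delta N^{-K}\qquad\text{for all } t\ge\log_\gamma(1/\eps)+\eta\log_\gamma N .
\]
\end{theorem}

In Section~\ref{sec:examples} we apply this to regular graphs of large constant degree. Any fixed bias wins if the girth diverges, and the bias $n^{-1/2+\eta}$ wins on good expanders. On tori of any side length, a bias that is exponentially small in the dimension suffices.

Theorems~\ref{thm:main} and~\ref{thm:eff} rest on a finite-time criterion. For $0<\theta\le1$, the \emph{$\theta$-boosted process} has the update function $\min\{1,(1+\theta)f\}$ and the initial probability $(1+\theta)(1/2-\eps)$. Let $\rho_t$ be the analogue of $p_t$ for this process.

\begin{theorem}\label{thm:crit}
Let $f$ be non-decreasing, $\gamma$-Lipschitz and convex on $[0,1/2]$, with $f(0)=0$ and $f(1-y)=1-f(y)$. Then, for every graph, every $0<\theta\le1$ and all $t\ge T\ge0$,
\[
p_t\le\frac\Delta\delta\,\gamma^T\,(\theta^{-1}+T+1)\,\rho_T .
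\]
\end{theorem}

The criterion needs no smoothness. It therefore also covers \emph{majority dynamics}, where each vertex adopts the majority opinion of all its neighbors and breaks ties by a fair coin.

\begin{corollary}\label{cor:md}
For majority dynamics on any graph, $p_t\le17\Delta^2e^{-2\eps^2\delta}$ for all $t\ge1$.
\end{corollary}

\paragraph{Further Related Work.}
In the voter model, $X$ wins with probability exactly $1/2+\eps$ on every non-bipartite graph \cite{HP}. Cruise and Ganesh \cite{CG} proved exponentially small error probabilities for majority polling on the complete graph. Besides \cite{KR}, independent initial opinions were treated on locally tree-like random graphs \cite{AD} and on preferential attachment graphs \cite{ABF}, for $k\ge5$ and a sufficiently large bias. On regular expanders with second absolute eigenvalue $\lambda$, a bias of order $\max\{\lambda^2,\sqrt{\ln n/n}\}$ wins in $O(\ln n)$ rounds \cite{CER,CERRS,SSexp}. Those results allow an adversarial placement of the opinions, which we do not.

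For majority dynamics, Mossel, Neeman and Tamuz \cite{MNT} asked which networks retain the initial bias. They gave positive answers for transitive graphs and expanders, and Tamuz and Tessler \cite{TT} did so for graphs of slow growth. Trees are studied in \cite{KM} and random graphs, most recently, in \cite{GS}. Berger \cite{Berger} built arbitrarily large graphs in which a bounded set dictates the outcome, so the size of a network alone guarantees nothing.

Several classical ideas enter our proofs. A monotone self-dual Boolean function never reduces the bias of independent inputs. This goes back to Moore and Shannon \cite{MS} and was used for opinion dynamics in \cite{FILW}; for \texttt{$k$-maj} it gives $p_t\le1/2-\eps$. It is equivalent to the biased Erd\H{o}s--Ko--Rado inequality, whose folklore proof at density $1/Q$ uses $Q$ disjoint random sets. Theorem~\ref{thm:crit} extends that argument to strongly dependent sets. Its proof uses a measure of Widom--Rowlinson type \cite{WR} and a comparison of partition functions in the spirit of the local lemma \cite{LSS,ScottSokal}. Theorem~\ref{thm:gauss} relies on Bobkov's isoperimetric inequality \cite{Bobkov}.

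\paragraph{Open problems.}
We do not know whether Theorem~\ref{thm:gauss} holds for all regular graphs, without the condition $n\le\delta^A$. This would remove the factor $\sqrt{\ln d}$ from Corollary~\ref{cor:worst}(ii). We also leave open whether the error probability on a torus of fixed dimension at least two tends to zero as the side length grows. Finally, our arguments use monotonicity throughout, so plurality consensus among more than two opinions needs new ideas.

\subsection{Proof Overview}

If $n$ is huge compared with the degrees, small clusters may adopt $Y$, and their later fate depends on the whole graph. We therefore follow the process for only $T$ rounds and control the rest by a packing argument. The next two lemmas hold under the assumptions of Theorem~\ref{thm:crit}.

\begin{lemma}\label{lem:pack}
Copies of the protocol that start from pairwise disjoint sets can be coupled so that their $Y$-sets stay pairwise disjoint forever.
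\end{lemma}

So if $Q$ copies of $Y_T$ can be made disjoint, then $p_t\le1/Q$ for all $t\ge T$. We condition independent copies on being disjoint. This makes them too small, and we compensate by a weight $1+a$ for each of their vertices. The key point is that this weight, propagated back in time, acts like a small boost.

\begin{lemma}\label{lem:tilt}
There is $a>0$ with $1+1/a\le(\Delta/\delta)\gamma^T(\theta^{-1}+T+1)$ and the following property. If $\varphi:2^V\to[0,\infty)$ is non-increasing and $h(S)=(1+a)^{|S|}\varphi(S)$, then for every $v\in V$,
\[
\E\big[h(Y_T)\one_{\{v\in Y_T\}}\big]\le\rho_T\,\E[h(Y_T)].
\]
\end{lemma}

To apply the criterion, we must show that $\rho_T$ decays much faster than $\gamma^{-T}$ for a while. For Theorem~\ref{thm:main} we use the next lemma, in which $O(\cdot)$ hides a constant depending only on $f$.

\begin{lemma}\label{lem:decay}
For every sufficiently small $\alpha>0$ there are $C,\eps_0>0$ such that the following holds. If $\eps\le\eps_0$, $\Lambda:=\eps^2\delta\ge1$ and $\theta=\alpha\eps$, then some $T\le\log_\gamma(1/\eps)+\alpha\Lambda+C$ satisfies
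\[
\rho_T\le C\exp\big(-(1-O(\alpha))\Lambda/(2\sigma^2)\big).
\]
\end{lemma}

In Theorem~\ref{thm:eff}, the bias may be far smaller than the probability of an atypical neighborhood. We then need error terms that are proportional to the quantity being tracked.

\begin{lemma}\label{lem:memory}
Fix $u,\zeta>0$. Let $Y_t\subseteq Y'_t$ be two monotonically coupled processes with initial probabilities $q\le q'$ and the same update function, which is $f$ or its $(1/N)$-boosted version. Put $d_t(w)=\Prob(w\in Y'_t\setminus Y_t)$. Let $t<\tau$ and $v\in V$, and let $\mathcal B$ be the event that $y_t(v)$ or $y'_t(v)$ differs from its mean by more than $u$. If $\delta$ is large enough in terms of $f,u,\zeta$, then
\[
\E\big[(y'_t(v)-y_t(v))\one_{\mathcal B}\big]\le\sum_{j=0}^t\zeta^{j+1}P^{j+1}d_{t-j}(v).
\]
Moreover, the variances of $y_t(v)$ and $y'_t(v)$ tend to zero uniformly as $\delta\to\infty$.
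\end{lemma}

The proof of Theorem~\ref{thm:gauss} is different and has three steps. Fix a large constant $M$ and put
\[
s=\lfloor\tfrac18\log_\gamma\delta\rfloor,\qquad T=\lceil\log_\gamma(M\sqrt\delta)\rceil,\qquad \lambda=\gamma^s/\sqrt\delta .
\]
Write $q_0=1/2-\eps$ and $q_{t+1}=f(y_t)$, and let $v\in Y_t$ if and only if $U_t(v)\le q_t(v)$, for independent uniform variables $U_t(v)$ on $[0,1]$. With the signs $\omega_t(v)=\one_{\{U_t(v)\le1/2\}}-1/2$, the early fluctuations are described by the vector
\[
L=\sqrt\delta\sum_{t<s}\gamma^{-t}P^{s-t}\omega_t .
\]
For $u\in\mathbb R^V$ define the noiseless evolution
\[
\Psi_s(u)=\big(1+e^{-4\lambda u}\big)^{-1},\qquad \Psi_{t+1}(u)=f(P\Psi_t(u))\quad(t\ge s).
\]
Functions, inequalities and additions of scalars are understood coordinatewise. First, the process follows this evolution until slightly after it has become nonlinear.

\begin{lemma}\label{lem:linear}
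In the setting of Theorem~\ref{thm:gauss}, $q_T\le\Psi_T(L-x+\delta^{-1/10})$ with probability $1-o(1)$.
\end{lemma}

Second, everything that happens later amounts to taking a generalized median of $L$. Call $W:\mathbb R^V\to\mathbb R$ a \emph{location functional} if it is non-decreasing and odd, and $W(u+z)=W(u)+z$ for all $z\in\mathbb R$. A function $F:\{0,1\}^V\to\{0,1\}$ is \emph{self-dual} if $F(1-e)=1-F(e)$ for all $e$. We write $\bar F$ for its multilinear extension to $[0,1]^V$.

\begin{lemma}\label{lem:location}
Let $f$ be the update function of \texttt{$k$-maj}. For every non-decreasing self-dual $F$ there is a random location functional $W$ such that for all $u\in\mathbb R^V$ and $b>0$,
\[
\bar F(\Psi_T(u))\le\Prob(W(u)\ge-b)+\frac1{2Mb}.
\]
\end{lemma}

Third, no location functional of $L$ has heavier tails than a normal variable of variance $\sigma^2$.

\begin{lemma}\label{lem:iso}
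Let $\delta\to\infty$ and $n\le\delta^A$. For every fixed $z>0$, uniformly over all location functionals $W$,
\[
\Prob(W(L)\ge z)\le\Phi(-z/\sigma)+o(1).
\]
\end{lemma}

\subsection{Technical preliminaries}\label{sec:prelim}

For a non-decreasing update function $g$ and an initial probability $q$, we let $v\in Y_0$ if $U_0(v)\le q$, and $v\in Y_{t+1}$ if $U_{t+1}(v)\le g(y_t(v))$. This coupling is monotone in $g$, in $q$ and in the current state. Let $\cF_t$ be generated by $U_0,\dots,U_t$, and let $\cF_{-1}$ be trivial.

By Harris' inequality, reweighting a product measure by a non-decreasing function makes it stochastically larger, and reweighting by a non-increasing function makes it smaller. The same holds for the law of $Y_T$, since $Y_T$ is a monotone function of the $U_t(v)$.

To see \eqref{eq:absorb}, note that $0<f<1$ on $(0,1)$, so the protocol has the same possible transitions as the voter model. Hence it almost surely ends in $\emptyset$, ends in $V$, or alternates between the two sides of a bipartition. In the last two cases $Y_t$ eventually always contains an endpoint of any fixed edge.

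The next two lemmas are proved in Section~\ref{sec:prelimproofs}.

\begin{lemma}\label{lem:conc}
Let $g$ be non-decreasing and $\Gamma$-Lipschitz, and put $\nu_j=\Gamma^{2j}r_{j+1}$. Fix $t$ and $v$.
\begin{enumerate}
\item[(a)] If two coupled processes with update function $g$ satisfy $Y_{t-j}\subseteq Y'_{t-j}$, then
\[
0\le\E[y'_t(v)-y_t(v)\mid\cF_{t-j}]\le\Gamma^jP^{j+1}\one_{Y'_{t-j}\setminus Y_{t-j}}(v).
\]
\item[(b)] We have $y_t(v)-\E y_t(v)=\sum_{j=0}^t\xi_j$, where, given $\cF_{t-j-1}$, the term $\xi_j$ is a centered function of the variables $U_{t-j}(w)$, $w\in V$. It has bounded differences whose squares sum to at most $\nu_j$.
\item[(c)] With $\nu=\sum_{j\le t}\nu_j$, we have $\Var\,y_t(v)\le\nu/4$ and $\Prob(y_t(v)\ge\E y_t(v)+u)\le e^{-2u^2/\nu}$ for $u>0$.
\end{enumerate}
\end{lemma}

The protocols \texttt{$2m$-maj} and \texttt{$(2m-1)$-maj} have the same update function. For Theorem~\ref{thm:gauss} we may therefore assume that $k=2m-1$ with $m\ge2$.

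\begin{lemma}\label{lem:kmaj}
For \texttt{$(2m-1)$-maj} we have $m<\gamma^2$, and $y^m\le f(y)\le yf'(y)/\gamma$ for $0\le y\le1/2$.
\end{lemma}

Finally, let $I=\Phi'\circ\Phi^{-1}$, with $I(0)=I(1)=0$. For a function $\psi$ of independent uniform signs, let $\nabla_i\psi$ be its value with the $i$-th sign positive minus its value with that sign negative. Bobkov's inequality \cite{Bobkov} states that if $0\le\psi\le1$, then
\begin{equation}\label{eq:bobkov}
I(\E\psi)\le\E\Big(I(\psi)^2+\frac14\sum_i(\nabla_i\psi)^2\Big)^{1/2}.
\end{equation}

\section{Proofs}

We first deduce the theorems and corollaries from the lemmas above. The lemmas are proved afterwards.

\subsection{Proof of Theorem~\ref{thm:crit}}

Let $a$ be as in Lemma~\ref{lem:tilt}, let $\mu$ be the law of $Y_T$, and put $\hat\mu(S)=(1+a)^{|S|}\mu(S)$. Note that $\rho_T>0$, and set
\[
Q=1+\Big\lfloor\frac{a}{(1+a)\rho_T}\Big\rfloor .
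\]
Choose pairwise disjoint sets $S_1,\dots,S_Q\subseteq V$ with probability proportional to $\prod_i\hat\mu(S_i)$. This is possible because $\mu(\emptyset)>0$. The law of each $S_i$ is proportional to $\mu(S)(1+a)^{|S|}Z(S)$, where
\[
Z(S)=\sum_{S_2,\dots,S_Q}\ \prod_{i=2}^Q\hat\mu(S_i)
\]
and the sum runs over pairwise disjoint subsets of $V\setminus S$.

Let $v\notin S$. The difference $Z(S)-Z(S\cup\{v\})$ is the contribution of the tuples in which some $S_i$ contains $v$. Fix $i$ and all the other sets, and sum over $S_i$. Lemma~\ref{lem:tilt} applies, with $\varphi$ the indicator of avoiding $S$ and the other sets. It shows that the terms with $v\in S_i$ make up at most a fraction $\rho_T$ of this sum. Hence
\[
Z(S\cup\{v\})\ge\big(1-(Q-1)\rho_T\big)Z(S)\ge\frac{Z(S)}{1+a}.
\]
Thus $(1+a)^{|S|}Z(S)$ is non-decreasing in $S$. By Harris' inequality, every $S_i$ stochastically dominates $Y_T$.

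Now run $Q$ copies of the protocol for $t-T$ rounds from $S_1,\dots,S_Q$, coupled as in Lemma~\ref{lem:pack}. By monotonicity, each copy contains a given vertex $v$ with probability at least $\Prob(v\in Y_t)$. At most one copy contains $v$. Therefore $p_t\le1/Q\le(1+1/a)\rho_T$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\Lambda=\eps^2\delta$, and take $\alpha$ small and $\theta,T$ as in Lemma~\ref{lem:decay}. We may assume that $\Lambda$ exceeds any given constant, since otherwise the claim holds after enlarging $C$. Then $T\le\log_\gamma(1/\eps)+\Lambda$. For some $C'=C'(f,\alpha)$ we also have $\gamma^T\le C'\gamma^{\alpha\Lambda}/\eps$ and $\theta^{-1}+T+1\le C'\Lambda/\eps$. Since $\Lambda/\eps^2=\delta$, Theorem~\ref{thm:crit} gives for all $t\ge T$
\[
p_t\le C'^2\Delta\gamma^{\alpha\Lambda}\rho_T\le C''\Delta\exp\big(-(1-O(\alpha))\Lambda/(2\sigma^2)\big).
\]
Choose $\alpha$ small in terms of $\eta$ and apply \eqref{eq:absorb}. \qed

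\subsection{Proof of Theorem~\ref{thm:gauss}}

Let $t\ge T$ and $v\in V$. Realize the rounds $T+1,\dots,t$ by sampling $k$ neighbors per vertex, and condition on these samples. Since $k$ is odd, $\one_{\{v\in Y_t\}}=F(\one_{Y_T})$ for a non-decreasing self-dual $F$. The conditional probability of $v\in Y_t$ is then $\E\bar F(q_T)$. Put $b=M^{-1/2}$, and assume $2b<x$. Take $W$ from Lemma~\ref{lem:location}, independent of $L$. Lemmas~\ref{lem:linear}, \ref{lem:location} and \ref{lem:iso} give in turn
\begin{align*}
\E\bar F(q_T)&\le\E\bar F(\Psi_T(L-x+b))+o(1)\le\Prob(W(L)\ge x-2b)+b/2+o(1)\\
&\le\Phi(-(x-2b)/\sigma)+b/2+o(1).
\end{align*}
The error terms do not depend on $F$. Hence the last expression bounds $\sup_{t\ge T}p_t$. Letting $M\to\infty$ and using \eqref{eq:absorb} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:eff}}

All $o(1)$ terms refer to $\delta\to\infty$, which forces $\tau\to\infty$. Let
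\[
s=\lceil(1+\eta)\log_\gamma(1/\eps)\rceil\qquad\text{and}\qquad T=\lfloor\log_\gamma(1/\eps)+2\eta\tau\rfloor .
\]
Since $\log_\gamma(1/\eps)\le(1-2\eta)\tau$, we have $T\le\tau$ and $T-s\ge\eta\tau-2$.

\medskip\noindent\underline{1. The bias grows.}
Let $\gamma_1=\gamma^{1/(1+\eta)}$ and $\gamma_1<\gamma_2<\gamma$. Choose $0<u<1/4$ such that $f'\ge\gamma_2$ on $[1/2-2u,1/2+2u]$. Couple the protocol with a copy $Y'$ that has initial probability $1/2$. By symmetry, $d_t(v)=1/2-\Prob(v\in Y_t)$ in the notation of Lemma~\ref{lem:memory}. We show by induction that
\begin{equation}\label{eq:grow}
d_{t+1}(v)\ge\gamma_1\min\{Pd_t(v),u\}\qquad\text{for all }t<\tau,\ v\in V.
\end{equation}
If $Pd_t(v)>u$, then $\E y_t(v)<1/2-u$, and the variance bound gives
\[
d_{t+1}(v)\ge1/2-f(1/2-u)-o(1)\ge\gamma_2u-o(1)\ge\gamma_1u .
\]
Suppose now that $Pd_t(v)\le u$. Outside $\mathcal B$, both $y_t(v)$ and $y'_t(v)$ are within $2u$ of $1/2$. The induction hypothesis implies $d_{i+1}\ge uPd_i$ for $i<t$, and so $P^{j+1}d_{t-j}\le u^{-j}Pd_t$. By Lemma~\ref{lem:memory} with a sufficiently small $\zeta$,
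\[
d_{t+1}(v)\ge\gamma_2\,\E\big[(y'_t(v)-y_t(v))\one_{\mathcal B^c}\big]\ge\gamma_2\Big(1-\sum_{j\ge0}\zeta^{j+1}u^{-j}\Big)Pd_t(v)\ge\gamma_1Pd_t(v).
\]
This proves \eqref{eq:grow}. As $d_0=\eps$ and $\gamma_1^s\eps\ge1$, we get $p_s\le1/2-u$.

\medskip\noindent\underline{2. The minority decays.}
Let $\theta=1/N=\gamma^{-2\tau}$. The boosted update function exceeds $f$ by at most $\theta$. Hence the monotone coupling gives $\rho_s\le p_s+\theta\sum_{j\le s}\gamma^j\le1/2-u/2$. Put
\[
\kappa=\gamma^{-4(K+2)/\eta}\qquad\text{and}\qquad\zeta=\kappa/(1+4\gamma),
\]
and choose $0<u'<1/4$ with $2f(y)\le\zeta y$ on $[0,2u']$. The variance bound gives $\rho_{t+1}\le f(\rho_t)+o(1)$ for $t<\tau$. Since $f(y)<y$ on $(0,1/2)$, there is a constant $\ell$ such that $\rho_t\le u'$ for $s+\ell\le t\le\tau$.

Apply Lemma~\ref{lem:memory} with $u'$ and $\zeta$ to the empty process ($q=0$) and the boosted process. The boosted update function is at most $\zeta y$ on $[0,2u']$ and at most $2\gamma y$ everywhere. Therefore
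\[
\rho_{t+1}\le\zeta\rho_t+2\gamma\sum_{j=0}^t\zeta^{j+1}\rho_{t-j}\qquad\text{for }s+\ell\le t<\tau .
\]
Since $\sum_j(\zeta/\kappa)^j\le2$, induction yields $\rho_t\le\kappa^{t-s-\ell}$ for all $t\le\tau$; this is trivial for $t\le s+\ell$. In particular, $\rho_T\le\kappa^{\eta\tau/2}=N^{-K-2}$. As $\gamma^T(\theta^{-1}+T+1)\le N^2$, Theorem~\ref{thm:crit} completes the proof. \qed

\subsection{Proof of Corollaries~\ref{cor:worst} and~\ref{cor:md}}

All upper bounds in Corollary~\ref{cor:worst} follow from Theorem~\ref{thm:main} and monotonicity in $\eps$. The lower bound in (i) holds because $\Prob(Y_0=V)=(1/2-\eps)^d$ on $K_d$.

For the lower bound in (iii), fix $\eta>0$ and put
\[
u_t=(1+\eta)(1-\gamma^{-2})\gamma^{-t}\eps,\qquad z_0=u_0-\eps,\qquad z_{t+1}=\gamma z_t+u_{t+1}.
\]
Then $\gamma^{-t}z_t/\eps\to\eta$, so $z_s>0$ for some constant $s=s(\eta)$. On $K_d$, if $|Y_t|\ge(1/2+z_t)d$ with $t<s$, then $|Y_{t+1}|$ is binomial with success probability at least $1/2+\gamma z_t-O(\eps^2)$. By the moderate deviation estimate for the binomial distribution, $|Y_{t+1}|\ge(1/2+z_{t+1})d$ has conditional probability at least $\exp(-(2+o(1))du_{t+1}^2)$. The same estimate applies to $Y_0$. Hence
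\[
\Prob(|Y_s|\ge d/2)\ge\exp\Big(-(2+o(1))d\sum_{t\ge0}u_t^2\Big)=\exp\Big(-(1+\eta)^2(1+o(1))\frac{\eps^2d}{2\sigma^2}\Big).
\]
From such a state $Y$ wins with probability at least $1/2$, by symmetry and monotonicity. Now let $\eta\to0$.

For Corollary~\ref{cor:md}, note that majority dynamics is the protocol whose update function is $1/2+\Delta(y-1/2)$, truncated to $[0,1]$. Apply Theorem~\ref{thm:crit} with $\gamma=\Delta$, $T=1$ and $\theta=1/\delta$. The boosted initial probability is at most $1/2-\eps+\theta/2$. By Hoeffding's inequality,
\[
\rho_1\le2\exp\big(-2(\eps^2-\eps\theta)\delta\big)\le2e\cdot e^{-2\eps^2\delta}.
\]
The prefactor in Theorem~\ref{thm:crit} is at most $3\Delta^2$, and $6e<17$. \qed

\subsection{Proof of Lemma~\ref{lem:pack}}

Let $z_1\ge\dots\ge z_Q\ge0$ have sum at most $1$. We claim that $\sum_if(z_i)\le1$. If $z_1\le1/2$, this follows from $f(z_i)\le z_i$. Otherwise we use that $f$ is superadditive on $[0,1/2]$, being convex with $f(0)=0$. This gives $\sum_{i\ge2}f(z_i)\le f(1-z_1)=1-f(z_1)$.

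If the current sets $S_1,\dots,S_Q$ are disjoint, then the numbers $P\one_{S_i}(v)$ sum to at most $1$. So there are disjoint subintervals of $[0,1]$ of lengths $f(P\one_{S_i}(v))$. Draw a fresh uniform variable for each $v$, and let $v$ adopt $Y$ in copy $i$ if the variable falls into the $i$-th interval. Each copy makes a step of the protocol, and the new sets are disjoint. \qed

\subsection{Proof of Lemma~\ref{lem:tilt}}

Let $b_0=\theta$ and $b_{t+1}=\gamma^{-1}\ln(1+b_t)$. This sequence decreases, as $\gamma\ge1$. The inequality $\ln(1+b)\ge2b/(2+b)$ gives $1/b_{t+1}\le\gamma(1/b_t+1/2)$, and hence $1/b_T\le\gamma^T(\theta^{-1}+T/2)$. Thus $a=b_T\delta/\Delta$ satisfies the stated bound.

For $t\le T$, let $h_t(S)$ be the expectation of $h$ after $T-t$ rounds started from $S$. We claim that
\begin{equation}\label{eq:onesided}
h_t(S\cup\{w\})\le\big(1+b_t\deg(w)/\Delta\big)h_t(S)\qquad\text{for all }S\text{ and }w.
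\end{equation}
This holds for $t=T$, because $\varphi$ is non-increasing. Assume it for $t+1$, and write $\beta_v=b_{t+1}\deg(v)/\Delta$. For $q\in[0,1]^V$, let $\bar h(q)$ be the mean of $h_{t+1}$ under the product measure with probabilities $q$. This function is affine in each $q_v$, and
\[
\partial_v\bar h=\bar h|_{q_v=1}-\bar h|_{q_v=0}\le\beta_v\,\bar h|_{q_v=0}.
\]
If $\partial_v\bar h>0$, then $\bar h|_{q_v=0}\le\bar h$. So $\partial_v\bar h\le\beta_v\bar h$ in all cases. Integrating, we obtain
\[
\bar h(q')\le\bar h(q)\exp\Big(\sum_v\beta_v(q'_v-q_v)\Big)\qquad\text{for }q'\ge q .
\]
Now $h_t(S)=\bar h(f(P\one_S))$, and adding $w$ to $S$ raises the $v$-th argument by an amount between $0$ and $\gamma P(v,w)$. Since $\sum_v\deg(v)P(v,w)=\deg(w)$, the value of $h_t$ is multiplied by at most
\[
\exp\big(\gamma b_{t+1}\deg(w)/\Delta\big)=(1+b_t)^{\deg(w)/\Delta}\le1+b_t\deg(w)/\Delta .
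\]
This proves \eqref{eq:onesided}. In particular, $h_t(S)=(1+\theta)^{|S|}\varphi_t(S)$ for some non-increasing $\varphi_t$.

We may assume $\E h(Y_T)>0$. Reweight the law of $(Y_0,\dots,Y_T)$ by $h(Y_T)$. Under the new measure, the law of $Y_t$ given the past is the original product measure reweighted by $h_t$. The factor $(1+\theta)^{|S|}$ turns it into a product measure in which each probability $q$ becomes
\[
\frac{(1+\theta)q}{1+\theta q}\le\min\{1,(1+\theta)q\}.
\]
By Harris' inequality, the factor $\varphi_t$ can only make this measure stochastically smaller. The boosted update function is non-decreasing. So, by induction on $t$, the reweighted process can be coupled to lie inside the boosted process. Hence $v\in Y_T$ has probability at most $\rho_T$ under the new measure, which is the claim. \qed

\subsection{Proof of Lemma~\ref{lem:decay}}

All probabilities refer to the boosted process, whose update function $g$ satisfies $f\le g\le f+\theta$. Constants $C$ may depend on $f$ and $\alpha$, and $\eps_0$ is small in terms of these. Put
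\[
B_t(z)=\max_v\Prob(y_t(v)>z).
\]

\medskip\noindent\underline{1. The linear phase.}
Let $s=\lfloor\log_\gamma(\alpha/\eps)\rfloor$. For small $\eps_0$ we have $(1+\theta)^{2s}\le1+\alpha$. So for $t\le s$, Lemma~\ref{lem:conc}(c) applies with
\[
\nu\le4(1+\alpha)\sigma^2\gamma^{2t}/\delta=O(\gamma^{2t}\eps^2).
\]
Let $e_t=\max_v|\Prob(v\in Y_t)-1/2+\gamma^t\eps|$, so that $e_0\le\theta$. As long as $e_t\le\gamma^t\eps$, we have $\E(y_t(v)-1/2)^2=O(\gamma^{2t}\eps^2)$. Taylor's formula then gives
\[
e_{t+1}\le\gamma e_t+O(\theta+\gamma^{2t}\eps^2).
\]
By induction, $\gamma^{-t}e_t=O(\theta+\gamma^t\eps^2)=O(\alpha\eps)$ for all $t\le s$. Hence $\E y_s(v)\le1/2-(1-O(\alpha))\gamma^s\eps$. Since $\alpha^2/\gamma\le\alpha\gamma^s\eps$, Lemma~\ref{lem:conc}(c) yields
\[
B_s(1/2-\alpha^2/\gamma)\le\beta:=\exp\big(-(1-c\alpha)\Lambda/(2\sigma^2)\big)
\]
for some $c=c(f)>0$. Note that $\beta\ge e^{-2\Lambda}$, because $\sigma^2>1/4$.

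\medskip\noindent\underline{2. Lowering the threshold.}
For any $y\in[0,1]$, the conditional mean $\E[y_{t+1}(v)\mid\cF_t]$ is at most $g(y)$ plus the fraction of neighbors $w$ of $v$ with $y_t(w)>y$. The inequalities of Markov and Hoeffding therefore give, for $u>0$,
\[
B_{t+1}(g(y)+2u)\le B_t(y)/u+e^{-2u^2\delta}.
\]
Given $0<z'\le z<1/2$, take $u=\frac14\min_{y\in[z',z]}(y-f(y))>0$. If $\theta,\eps\le u$, then
\begin{equation}\label{eq:step}
B_{t+1}(y-u)\le B_t(y)/u+\beta\qquad\text{for all }y\in[z',z].
\end{equation}
Iterating, we find $\ell_0$ and $C_0$, depending only on $f,z,z'$, such that for all $t$,
\begin{equation}\label{eq:lower}
B_{t+\ell_0}(z')\le C_0\,(B_t(z)+\beta).
\end{equation}
By \eqref{eq:lower} and Step 1, there is $s_1\le s+C$ with $B_{s_1}(1/4)\le C\beta$. Next use \eqref{eq:step} with $z=z'=1/4$. Here $u$ depends only on $f$, and so $B_{s_1+\ell}(1/4)\le C\beta e^{O(\ell)}$ for all $\ell\ge0$.

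\medskip\noindent\underline{3. Decay.}
Let $\zeta=e^{-2/\alpha}$, and choose $0<z'\le1/4$ such that $g(y)\le2f(y)\le\zeta y$ on $[0,z']$. By \eqref{eq:lower} there is $s_2\le s+C$ such that $B_{s_2+\ell}(z')\le C\beta e^{O(\ell)}$ for all $\ell\ge0$. Moreover, $\rho_{t+1}\le\zeta\rho_t+B_t(z')$. Consequently,
\[
\rho_{s_2+\ell}\le\zeta^\ell+C\beta e^{O(\ell)}.
\]
For $\ell=\lceil\alpha\Lambda\rceil$ we have $\zeta^\ell\le e^{-2\Lambda}\le\beta$. Thus $T=s_2+\ell$ is as required. \qed

\subsection{Proof of Lemma~\ref{lem:memory}}

Use Lemma~\ref{lem:conc} with $\Gamma=(1+1/N)\gamma$. For large $\delta$ we have $(1+1/N)^{2\tau}\le2$, and so
\[
\nu_j\le2\min\{(j+1)^{-6},\gamma^{2j}/\delta\}\qquad\text{for }j<\tau .
\]
Therefore $\nu^*=\max_{j<\tau}(j+1)^5\nu_j$ tends to zero uniformly as $\delta\to\infty$. This gives the statement about the variances.

Let $\xi_j$ and $\xi'_j$ be the terms from Lemma~\ref{lem:conc}(b) for the two processes. Put $u_j=u/(2(j+1)^2)$, and let $\mathcal B_j\in\cF_{t-j}$ be the event that $|\xi_j|>u_j$ or $|\xi'_j|>u_j$. Then $\mathcal B\subseteq\bigcup_{j\le t}\mathcal B_j$.

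Fix $w$, and condition on $\cF_{t-j-1}$ and on $U_{t-j}(w)$. This determines whether $w\in Y'_{t-j}\setminus Y_{t-j}$. The conditional means of $\xi_j$ and $\xi'_j$ have absolute value at most $\sqrt{\nu_j}\le u_j/2$. By McDiarmid's inequality, for large $\delta$ the conditional probability of $\mathcal B_j$ is at most
\[
4\exp\big(-u_j^2/(2\nu_j)\big)\le4\exp\big(-u^2(j+1)/(8\nu^*)\big)\le\Gamma^{-j}\zeta^{j+1}.
\]
Together with Lemma~\ref{lem:conc}(a), this gives
\[
\E\big[(y'_t(v)-y_t(v))\one_{\mathcal B_j}\big]\le\Gamma^j\sum_wP^{j+1}(v,w)\,\Prob\big(w\in Y'_{t-j}\setminus Y_{t-j},\ \mathcal B_j\big)\le\zeta^{j+1}P^{j+1}d_{t-j}(v).
\]
Summing over $j$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:linear}}

Implicit constants may depend on $k,A,x,M$, and $\|\cdot\|$ is the maximum norm. Index the signs by $i=(t,w)$ with $t<s$, and put $c_i=\gamma^{-t}/\sqrt\delta$. Then
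\begin{equation}\label{eq:coeff}
L(v)=\sum_ia_{v,i}\,\omega_i,\qquad0\le a_{v,i}\le c_i,\qquad\sum_ia_{v,i}c_i=\sum_{t<s}\gamma^{-2t}\le4\sigma^2 .
\end{equation}
By Hoeffding's inequality and a union bound, with probability $1-o(1)$,
\[
\|L\|=O(\sqrt{\ln\delta})\qquad\text{and}\qquad\|y_t-Pq_t\|=O(\sqrt{\ln\delta/\delta})\quad\text{for all }t<T.
\]
By induction, $\|q_t-1/2\|$ and $\|y_t-1/2\|$ are then $O(\gamma^t\sqrt{\ln\delta/\delta})$. For $t\le s$ this is at most $\delta^{-1/3}$.

Given $\cF_{t-1}$, the coordinates of $\one_{Y_t}-q_t-\omega_t$ are independent, centered and bounded, with variances at most $\|q_t-1/2\|$. By Bernstein's inequality we may therefore also assume that $\|y_t-Pq_t-P\omega_t\|\le\delta^{-2/3}\ln\delta$ for all $t<s$. Taylor's formula gives
\[
q_{t+1}-1/2=\gamma P(q_t-1/2)+\gamma P\omega_t+O(\delta^{-2/3}\ln\delta)\qquad(t<s).
\]
Solving this recursion and using $\lambda\le\delta^{-3/8}$, we get
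\[
q_s=1/2+\lambda(L-x)+O(\gamma^s\delta^{-2/3}\ln\delta)=\Psi_s(L-x)+O(\gamma^s\delta^{-2/3}\ln\delta).
\]
Each further round multiplies the error by at most $\gamma$ and adds $O(\sqrt{\ln\delta/\delta})$. Hence
\begin{equation}\label{eq:close}
\|q_T-\Psi_T(L-x)\|=O\big(\gamma^T\delta^{-2/3}\ln\delta+\gamma^{T-s}\sqrt{\ln\delta/\delta}\big)\le\delta^{-1/9}.
\end{equation}

It remains to absorb this error by a shift. Let $\dot\Psi_t(u)$ be the derivative of $\Psi_t(u+z)$ at $z=0$. Then
\begin{equation}\label{eq:dot}
\dot\Psi_s=4\lambda\Psi_s(1-\Psi_s)\qquad\text{and}\qquad\dot\Psi_{t+1}=f'(P\Psi_t)\cdot P\dot\Psi_t .
\end{equation}
Take $R=\Theta(\sqrt{\ln\delta})$ with $R\ge\|L-x\|+1$, and let $\pi_t\le1/2$ be the common value of the coordinates of $\Psi_t(-R)$. For $\|u\|\le R$ we have $\pi_t\le\Psi_t(u)\le1-\pi_t$. By Lemma~\ref{lem:kmaj},
\[
f'(P\Psi_t(u))\ge f'(\pi_t)\ge\gamma\pi_{t+1}/\pi_t .
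\]
So \eqref{eq:dot} gives $\dot\Psi_T(u)\ge2\lambda\gamma^{T-s}\pi_T\ge\pi_T$.

Since $\pi_t\ge1/2-\gamma^tR/\sqrt\delta$, we have $\pi_{T-j}\ge1/4$ for some $j=\log_\gamma R+O(1)$. Using $f(y)\ge y^m$ and $m<\gamma^2$, we obtain
\[
\pi_T\ge4^{-m^j}=\exp\big(-O(R^{\log_\gamma m})\big)=\delta^{-o(1)}.
\]
Thus a shift by $\delta^{-1/10}$ raises every coordinate of $\Psi_T(L-x)$ by more than the error in \eqref{eq:close}. \qed

\subsection{Proof of Lemma~\ref{lem:location}}

The function $f(y)/y$ increases continuously from $0$ to $1$ on $(0,1/2]$. Let $\alpha$ be a random variable with this distribution function. We use it to rewrite the update rule: a vertex copies a random neighbor, unless one opinion has local frequency below $\alpha$, in which case it takes the other opinion.

Formally, we define random functions $\hat\Psi_{t,v}:\mathbb R^V\to[0,1]$. Let $\hat\Psi_{s,v}(u)=\Psi_s(u)(v)$. To obtain $\hat\Psi_{t+1,v}$, draw a uniform neighbor $w$ of $v$, a fresh copy of $\hat\Psi_{t,w}$ and an independent copy of $\alpha$. With $y=(P\Psi_t(u))(v)$, set
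\[
\hat\Psi_{t+1,v}(u)=\begin{cases}0,&y<\alpha,\\ \hat\Psi_{t,w}(u),&\alpha\le y\le1-\alpha,\\ 1,&y>1-\alpha.\end{cases}
\]
By induction, these functions are non-decreasing and satisfy $\hat\Psi_{t,v}(-u)=1-\hat\Psi_{t,v}(u)$. If $y\le1/2$, the middle case has probability $f(y)/y$ and the last case does not occur. The situation for $y>1/2$ is symmetric. Hence, again by induction, $\E\hat\Psi_{t,v}(u)=\Psi_t(u)(v)$.

Let $\vartheta_t(v)=\E[\hat\Psi_{t,v}(1-\hat\Psi_{t,v})]$, evaluated at $u$. Only the middle case contributes to it. By Lemma~\ref{lem:kmaj}, that case has probability at most $f'(y)/\gamma$. So $\vartheta_{t+1}\le\gamma^{-1}f'(P\Psi_t)\cdot P\vartheta_t$. Comparing with \eqref{eq:dot}, we find
\begin{equation}\label{eq:soft}
\vartheta_T\le\frac{\dot\Psi_T}{4\lambda\gamma^{T-s}}\le\frac{\dot\Psi_T}{4M}.
\end{equation}

Take the functions $\hat\Psi_{T,v}$ independent for different $v$, and let $H(u)=\bar F((\hat\Psi_{T,v}(u))_{v\in V})$. By multilinearity, $\E H(u)=\bar F(\Psi_T(u))$. Since $F$ is Boolean and non-decreasing, the Efron--Stein inequality reads
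\[
\bar F(p)(1-\bar F(p))\le\sum_vp_v(1-p_v)\,\partial_v\bar F(p).
\]
Here $\partial_v\bar F$ is multilinear and does not depend on $p_v$. Taking expectations and using \eqref{eq:soft},
\begin{equation}\label{eq:H}
\E\big[H(u+z)(1-H(u+z))\big]\le\frac1{4M}\,\frac{d}{dz}\bar F(\Psi_T(u+z)).
\end{equation}

The function $H$ is non-decreasing, $H(-u)=1-H(u)$, and $H(u+z)\to1$ as $z\to\infty$. Put
\[
z_-=\sup\{z:H(u+z)<1/2\},\qquad z_+=\inf\{z:H(u+z)>1/2\}.
\]
Then $z_-\le z_+$, and $W(u)=-(z_-+z_+)/2$ is a location functional. If $W(u)<-b$, then $z_+>b$, so $H(u)\le H(u+z)\le1/2$ for all $z\in[0,b]$. Therefore
\[
H(u)\le\one_{\{W(u)\ge-b\}}+\frac2b\int_0^bH(u+z)(1-H(u+z))\,dz .
\]
By \eqref{eq:H}, the integral has expectation at most $1/(4M)$. \qed

\subsection{Proof of Lemma~\ref{lem:iso}}

Regard $Z=W(L)$ as a function of the signs $\omega$. Its law is symmetric. A location functional is $1$-Lipschitz in the maximum norm, so \eqref{eq:coeff} gives $0\le\nabla_iZ\le c_i\le\delta^{-1/2}$. Fix a smooth non-decreasing $\phi:\mathbb R\to[0,1]$ whose derivative has compact support. We first show that, uniformly in $W$,
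\begin{equation}\label{eq:iso}
I(\E\phi(Z))\le\E I(\phi(Z))+\sigma\,\E\phi'(Z)+o(1).
\end{equation}

Let $0\le h\le h_0=\delta^{-1/4}$. Independently of $\omega$, let $\mathcal R$ contain each index $i$ independently with probability $2hc_i$. Obtain $\omega^h$ from $\omega$ by making the signs in $\mathcal R$ positive, and put $Z^h=Z(\omega^h)$. The signs $\omega^h_i$ are independent, and positive with probability $1/2+hc_i$. By \eqref{eq:coeff}, the resulting increase of $L(v)$ is a sum of independent terms in $[0,\delta^{-1/2}]$ with total mean at most $4\sigma^2h_0$. Chernoff's inequality and a union bound over $v$ give
\begin{equation}\label{eq:shift}
0\le Z^h-Z\le4\sigma^2h_0(1+\delta^{-1/16})\qquad\text{with probability }1-\exp(-\Omega(\delta^{1/8})).
\end{equation}
It follows that $\E\phi(Z^{h_0})-\E\phi(Z)\le h_0(4\sigma^2\E\phi'(Z)+o(1))$.

Let $\psi=\phi\circ Z$ and $J=\sum_ic_i\nabla_i\psi\ge0$. By Russo's formula, $\frac{d}{dh}\E\phi(Z^h)=\E J(\omega^h)$. So we can fix $h\in[0,h_0]$ with
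\[
\E J(\omega^h)\le4\sigma^2\E\phi'(Z)+o(1).
\]
Pointwise we have $0\le\nabla_i\psi\le c_i(\phi'(Z)+O(\delta^{-1/2}))$, and hence $\sum_i(\nabla_i\psi)^2\le(\phi'(Z)+o(1))J$. By the Cauchy--Schwarz inequality and \eqref{eq:shift},
\[
\frac12\,\E\Big(\sum_i(\nabla_i\psi(\omega^h))^2\Big)^{1/2}\le\sigma\,\E\phi'(Z)+o(1).
\]
Given $\mathcal R$, the signs outside $\mathcal R$ are uniform. Applying \eqref{eq:bobkov} to them and averaging over $\mathcal R$ gives
\[
\E\,I\big(\E[\phi(Z^h)\mid\mathcal R]\big)\le\E I(\phi(Z^h))+\sigma\,\E\phi'(Z)+o(1).
\]
By \eqref{eq:shift}, $\E|\phi(Z^h)-\phi(Z)|=o(1)$. Since $Z$ is independent of $\mathcal R$ and $I$ is uniformly continuous, \eqref{eq:iso} follows.

Now suppose that the lemma fails along some sequence. Pass to a subsequence along which the law of $Z$ converges weakly to a symmetric law $\mu$ on $[-\infty,\infty]$, and put $S(y)=\mu([y,\infty])$. By the portmanteau theorem, $S(z)>\Phi(-z/\sigma)$. By \eqref{eq:iso},
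\[
I\Big(\int\phi\,d\mu\Big)\le\int\big(I(\phi)+\sigma\phi'\big)\,d\mu .
\]
Let $y$ be a point at which $S$ is differentiable. Take $\phi$ rising from $0$ to $1$ on $[y,y+b]$ with $\phi'\le(1+b)/b$, and let $b\to0$. This gives $I(S(y))\le-\sigma S'(y)$.

On $(0,z]$ we have $0<S\le1/2$, by symmetry. Thus $\Phi^{-1}\circ S$ is non-positive and non-increasing there, and its derivative $S'/I(S)$ is at most $-1/\sigma$ almost everywhere. Hence $\Phi^{-1}(S(z))\le-z/\sigma$, a contradiction. \qed

\subsection{Proof of Lemmas~\ref{lem:conc} and~\ref{lem:kmaj}}\label{sec:prelimproofs}

Ordered processes stay ordered, and
\[
\Prob(v\in Y'_{i+1}\setminus Y_{i+1}\mid\cF_i)=g(y'_i(v))-g(y_i(v))\le\Gamma P\one_{Y'_i\setminus Y_i}(v).
\]
Iterating gives Lemma~\ref{lem:conc}(a). For (b), take $\xi_j=\E[y_t(v)\mid\cF_{t-j}]-\E[y_t(v)\mid\cF_{t-j-1}]$. By (a), changing $U_{t-j}(w)$ changes $\xi_j$ by at most $\Gamma^jP^{j+1}(v,w)$. The bounded differences inequality then gives $\E[e^{z\xi_j}\mid\cF_{t-j-1}]\le e^{z^2\nu_j/8}$ for all real $z$, which implies (c).

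For Lemma~\ref{lem:kmaj}, note that $f(y)=\Prob(\mathrm{Bin}(2m-1,y)\ge m)\ge y^m$. Differentiating,
\[
f'(y)=\gamma\,(4y(1-y))^{m-1},\qquad\text{where}\quad\gamma=\prod_{j=1}^{m-1}\frac{2j+1}{2j}.
\]
Hence $\gamma^2>\prod_{j<m}(j+1)/j=m$. Finally,
\[
\frac{f(y)}{yf'(y)}=\int_0^1\Big(\frac{z(1-zy)}{1-y}\Big)^{m-1}dz
\]
is non-decreasing in $y$ and equals $1/\gamma$ at $y=1/2$. \qed

\section{Graphs of Large Effective Size}\label{sec:examples}

We apply Theorem~\ref{thm:eff} to three families of $d$-regular graphs, for any $f$ of majority type. On a regular graph $P$ is symmetric, so $r_j=\max_vP^{2j}(v,v)$ is a return probability. We will use that $10^{-j}\le j^{-6}$ for all integers $j\ge1$.

\medskip\noindent\emph{Large girth.}
If $2j$ is less than the girth, then every closed walk of length $2j$ runs on a tree. There are at most $(4d)^j$ such walks from a given vertex, so $r_j\le(4/d)^j$. For $d\ge40\gamma^2$, the effective size therefore tends to infinity with the girth. By Theorem~\ref{thm:eff} and \eqref{eq:absorb}, there is $d_0=d_0(f)$ with the following property. For every $d\ge d_0$ and every fixed $\eps>0$, we have $\Prob(D=X)\to1$ along every sequence of connected $d$-regular graphs whose girth diverges. Note that $d_0$ does not depend on $\eps$.

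\medskip\noindent\emph{Expanders.}
Fix $0<\lambda_*<1/\gamma$ and $0<\eta<1/2$. Suppose that all non-trivial eigenvalues of $P$ have absolute value at most $\lambda_*$. Then $r_j\le1/n+\lambda_*^{2j-2}/d$. For $d\ge d_0(f,\lambda_*,\eta)$ this gives $N=\Omega(n/\ln^6n)$. Apply Theorem~\ref{thm:eff} with $\eta/2$ and $K=3$, and take a union bound over the vertices. If $\eps\ge n^{-1/2+\eta}$, then with probability at least $1-1/n$ all vertices hold $X$ after at most
\[
\log_\gamma(1/\eps)+\eta\log_\gamma n
\]
rounds. The first term is the one that appears in the runtime on the complete graph \cite{BP}. The exponent $1/2$ cannot be improved, since for $\eps=o(n^{-1/2})$ the initial law is within $o(1)$ of the unbiased one in total variation.

\medskip\noindent\emph{Hypercubes and tori.}
Let $G$ be the Cartesian product of $h$ copies of an edge, or of $h$ copies of a cycle of any length. A closed walk of length $2j$ moves in at most $j$ of the coordinates. Hence, for $j\le h$,
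\[
r_j\le\binom hj\Big(\frac jh\Big)^{2j}\le\Big(\frac{ej}h\Big)^j ,
\]
and so $\tau\ge\lfloor h/(10e\gamma^2)\rfloor$. By Theorem~\ref{thm:eff} and \eqref{eq:absorb}, there is $c=c(f)>0$ such that for all large $h$, any bias $\eps\ge e^{-ch}$ gives $\Prob(D=X)\ge1-e^{-h}$, whatever the side length.

\end{document}
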